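\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}

\title{Level Lines of Gaussian Free Field with Signed Measure Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study level lines of the Gaussian Free Field (GFF) whose boundary data is an arbitrary finite signed measure. In the first part, we construct the family of all level arcs running from boundary to boundary. We show that it is locally finite, determined by the field, and monotone and continuous in the data. In the second part, we show that any two boundary points are joined by a continuous level line. No regularity and no inequality is imposed on the data. For integrable data, this curve is a level line in the usual sense up to and including its continuation threshold. This answers a question of Wang and Wu and proves a conjecture of Powell and Wu. When the two points avoid a countable set, the level line is unique, determined by the field, monotone and reversible. Uniqueness can fail at an exceptional starting point, even for regulated data with values in $(-\lambda,\lambda)$.

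\smallskip\noindent\textbf{Keywords:} Gaussian Free Field, Schramm Loewner Evolution, level line, local set.

\noindent\textbf{MSC:} 60G60, 60J67.
\end{abstract}

\section{Introduction}

The two-dimensional Gaussian Free Field (GFF) has no values at points, but it does have level lines. When the boundary values are $-\lambda$ and $\lambda$ on two complementary intervals, for a special constant $\lambda$, the zero level line is an $\SLE_4$ curve determined by the field \cite{Dub09,SS13}. Wang and Wu \cite{WW17}, building on \cite{MS16}, developed the theory for piecewise constant boundary values with finitely many jumps. The level line is then an $\SLE_4(\underline\rho)$ process. It is determined by the field, monotone in its height and reversible. It is continuous up to and including the continuation threshold, which is the time at which it meets a part of the boundary that it cannot bounce off.

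Wang and Wu leave open the case of data which is not piecewise constant and has a continuation threshold. Two extensions are known. Powell and Wu \cite{PW17} treat data $F$ which is regulated, meaning that it has one-sided limits everywhere. They assume that $F\le\lambda-c$ to the left of the curve and $F\ge-\lambda+c$ to its right, for some $c>0$, and this rules out a threshold. They ask for the most general data admitting a level line. They also conjecture that, for all regulated data, the level line is a continuous curve until it meets a point where their inequalities fail. Lupu and Wu \cite{LW21} allow a measure, but only of one sign and on one side. In our normalization, $F=-\lambda$ on the left, and on the right $F+\lambda$ is a non-negative measure of full support whose atoms the curve does not hit.

In this paper $F$ is any finite signed measure. We construct a continuous level line, which can even be continued past the threshold: Theorems \ref{thm::existence} and \ref{thm::threshold}. We obtain it from the family of all level arcs of the field: Theorem \ref{thm::ensemble}. We prove uniqueness, monotonicity and reversibility: Theorem \ref{thm::uniqueness}. These last properties need a hypothesis on the endpoints, which we examine in Propositions \ref{prop::criterion} and \ref{prop::example}.

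\subsection{Level lines with general boundary data}

We work in the unit disc $\U$, and write $D(x,r)$ for the disc of center $x$ and radius $r$. Let $h$ be a zero-boundary GFF with Green's function $G(z,w)\sim-\log|z-w|$, and let $\lambda=\pi/2$. \textbf{Boundary data} is a finite signed measure $F$ on $\partial\U$, with total variation $\|F\|$. We identify an integrable function with the measure having that density, and a measure with its Poisson integral. Fix distinct $a,b\in\partial\U$. Let $\partial_R$ be the open counterclockwise interval from $a$ to $b$, and $\partial_L$ the other open interval.

Let $A$ be a union of oriented curves which are simple and disjoint inside $\U$. Let $Z$ be a Brownian motion and $Z_A$ its exit point from $\U\setminus A$. For a measure $\mu$ on $\partial\U$, set
\[
\mu^A(z)=\mu(z)-\E_z[\mu(Z_A);\,Z_A\in\U],\qquad
\eta_A(z)=F^A(z)+\E_z[\pm\lambda;\,Z_A\in\U],
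\]
where the sign is $+$ when $A$ is hit on its right side and $-$ otherwise. Thus $\mu^A$ is the part of $\mu$ that $A$ does not hide. The harmonic function $\eta_A$ has boundary values $-\lambda$ and $\lambda$ on the two sides of $A\cap\U$, and $F$ on the circle.

Let $\gamma:[0,1]\to\ov\U$ be a continuous curve from $a$ to $b$ which is constant on no interval. We call $\gamma$ an \textbf{interface} if it has no multiple point in $\U$ and is a uniform limit of simple curves $\gamma_n$ in $\ov\U$, joining two boundary points, with $\gamma_n^{-1}(\partial\U)\to\gamma^{-1}(\partial\U)$ in the Hausdorff metric. Every simple curve is an interface; the limit serves only to allow loops attached at boundary points. An interface may run along the circle. It visits the points of $\partial_L$ in order, and likewise those of $\partial_R$. Each component of $\U\setminus\gamma$ lies to its left or to its right. Its \textbf{excursions} are its restrictions to the components of $\gamma^{-1}(\U)$.

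\begin{definition}
An interface $\gamma$ coupled with $h$ is a \textbf{level line} of $h+F$ from $a$ to $b$ if the following hold.
\begin{enumerate}
\item[(L1)] For every stopping time $\tau$, given $\gamma|_{[0,\tau]}$, the field $h+F-\eta_{\gamma[0,\tau]}$ is a zero-boundary GFF in $\U\setminus\gamma[0,\tau]$.
\item[(L2)] For $\mu=(F+\lambda)^+|_{\partial_R}$ we have $\mu^\gamma=0$ to the left of $\gamma$. For $\mu=(F-\lambda)^-|_{\partial_L}$ we have $\mu^\gamma=0$ to the right of $\gamma$.
\end{enumerate}
\end{definition}

Condition (L2) says that $\gamma$ clings to $\partial_R$ only where $F\le-\lambda$, and to $\partial_L$ only where $F\ge\lambda$. Without it, the curve $\ov{\partial_R}$ would always qualify.

\begin{theorem}\label{thm::existence}
For all boundary data $F$ and all $a\ne b$, there exists a level line of $h+F$ from $a$ to $b$. Almost surely, every multiple point of a level line is an atom of $F$ or one of the points $a,b$.
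\end{theorem}

Now let $F$ be an integrable function, which is the generality in which level lines are defined in \cite{PW17}. Let $\hat\eta_t$ be the harmonic function with boundary values $-\lambda$ and $\lambda$ along the \emph{entire} left and right sides of $\gamma[0,t]$, including its points on the circle, and $F$ elsewhere. A \textbf{classical level line} is a curve started at $a$, defined on a random closed time interval, with the following properties. It contains no interval of the circle, it generates a Loewner chain towards $b$ with continuous driving function, and it satisfies (L1) with $\hat\eta_\tau$ in place of $\eta_{\gamma[0,\tau]}$. This is the notion of \cite{WW17,PW17}.

The \textbf{continuation threshold} $T$ of a level line $\gamma$ is the infimum of the times $t$ such that $\gamma(t)=b$, or $\gamma[0,t]$ contains an interval of the circle, or $\eta_{\gamma[0,t]}\ne\hat\eta_t$.

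\begin{theorem}\label{thm::threshold}
Suppose that $F$ is integrable and that $\gamma$ is a level line of $h+F$. Then $\gamma|_{[0,T]}$ is a classical level line, continuous up to and including time $T$. Moreover, almost surely:
\begin{enumerate}
\item[(1)] Either $\gamma(T)=b$, or every neighborhood of $\gamma(T)$ meets
$(\{F\le-\lambda\}\cap\partial_R)\cup(\{F\ge\lambda\}\cap\partial_L)$ in a set of positive length.
\item[(2)] If $F\ge-\lambda$ on $\partial_R$ and $F\le\lambda$ on $\partial_L$, and there is no interval on which equality holds almost everywhere, then $\gamma(T)=b$.
\end{enumerate}
\end{theorem}

For regulated $F$, these two theorems prove the conjecture of Powell and Wu.

\subsection{The arc ensemble and uniqueness of level lines}

An \textbf{arc} is an oriented simple curve in $\U$ with one or both endpoints on the circle. The two endpoints may coincide. A family of arcs is \textbf{locally finite} if only finitely many have diameter greater than $\eps$, for each $\eps>0$. Two families are $\eps$-close if some of their arcs can be matched so that matched arcs are $\eps$-close as oriented curves and all other arcs have diameter less than $\eps$.

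\begin{definition}
A \textbf{level system} of $h+F$ is a random locally finite family $A$ of disjoint arcs such that, given $A$, the field $h+F-\eta_A$ is a zero-boundary GFF in $\U\setminus A$. It is an \textbf{arc ensemble} if all endpoints lie on the circle and $|\eta_A|\ge\lambda$ on $\U\setminus A$. The components of $\U\setminus A$ are then called \textbf{cells}, and are positive or negative according to the sign of $\eta_A$.
\end{definition}

Each arc of an ensemble has a positive cell on its right and a negative cell on its left. We say that a cell \textbf{touches} a set if its closure meets that set.

\begin{theorem}\label{thm::ensemble}
For all boundary data $F$, there is a unique arc ensemble $\A_F$ of $h+F$. It is determined by $h$, and the following hold.
\begin{enumerate}
\item[(1)] Every level system of $h+F$ consists of sub-arcs of arcs of $\A_F$, with the same orientation.
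\item[(2)] If $F\le F'$, every positive cell of $\A_F$ lies in a positive cell of $\A_{F'}$, and every negative cell of $\A_{F'}$ lies in a negative cell of $\A_F$.
\item[(3)] If $F_n\to F$ weakly, then $\A_{F_n}\to\A_F$ in probability.
\item[(4)] Almost surely, at most two endpoints of arcs lie at any point of the circle, and at most one unless the point is an atom of $F$.
\end{enumerate}
\end{theorem}

A point of the circle is a \textbf{sink} if, with positive probability, an arc of $\A_F$ ends there. It is a \textbf{source} if, with positive probability, an arc starts there. Since $\A_F$ is countable, there are at most countably many sinks and sources.

\begin{theorem}\label{thm::uniqueness}
Suppose that $a$ is not a sink and $b$ is not a source.
\begin{enumerate}
\item[(1)] The level line $\gamma$ from $a$ to $b$ is unique and is determined by $h$. It visits $a$ and $b$ once. Its excursions are the arcs of $\A_F$ whose positive cell touches $\ov{\partial_R}$ and whose negative cell touches $\ov{\partial_L}$.
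\item[(2)] The time-reversal of $\gamma$ is the level line of $-h-F$ from $b$ to $a$.
\item[(3)] Suppose that $(F',a',b')$ satisfies the same hypothesis, with $F\le F'$ and $\partial_R\subset\partial_R'$. Then its level line stays to the left of $\gamma$.
\item[(4)] If $F_n\to F$ weakly and each $(F_n,a,b)$ satisfies the hypothesis, then the level lines converge to $\gamma$ in probability.
\item[(5)] If $F$ is integrable, every simple classical level line is an initial segment of $\gamma|_{[0,T]}$.
\end{enumerate}
\end{theorem}

A local and one-sided inequality is enough for the hypothesis. On the other hand, the hypothesis cannot be dropped.

\begin{proposition}\label{prop::criterion}
Let $x\in\{a,b\}$ and $F(\{x\})=0$. Suppose that, for some $c>0$, either $F\le\lambda-c$ on $\partial_L$ near $x$, or $F\ge-\lambda+c$ on $\partial_R$ near $x$. If $x=a$ it is not a sink, and if $x=b$ it is not a source.
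\end{proposition}

\begin{proposition}\label{prop::example}
There is a regulated function $F$ with $|F|<\lambda$ for which $h+F$ has two classical level lines from $a$ to $b$ with different laws. It also has one which is not determined by $h$.
\end{proposition}

\subsection{Relation to previous works and outline}

We prove Theorem \ref{thm::ensemble} and Proposition \ref{prop::criterion} in Section \ref{sec::ensemble}.
\begin{itemize}
\item Section \ref{subsec::local} treats local sets with unbounded boundary data. It rests on \cite{SS13}. The argument that a small set carries no mass of the field is the standard one for thin local sets, see \cite[Section 2]{ASW19}.
\item Section \ref{subsec::hitting} proves one hitting estimate and derives the uniqueness of the ensemble. For $F=0$ the ensemble is the two-valued set $\A_{-\lambda,\lambda}$ of \cite{ASW19,AS18}, which was extended to piecewise constant data in \cite{ALS20}. Our uniqueness argument adapts theirs.
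\item Section \ref{subsec::elementary} gives estimates for piecewise constant data which depend only on $\|F\|$. They replace the crossing condition of \cite{KS17}, which is used in \cite{PW17} and fails near a threshold. The change of measure is that of \cite[Section 3.1]{ASW19}, and is a static form of the martingales of \cite{SW05}. The cut-off in Lemma \ref{lem::boundary} is modeled on the IMS localization formula for Schr\"odinger operators.
\item Section \ref{subsec::general} passes to the limit and studies the endpoints of the arcs.
\end{itemize}
We prove the remaining statements in Section \ref{sec::lines}. Approximating by piecewise constant data is also the strategy of \cite{PW17,LW21}.

The contribution of this paper is the following.
\begin{itemize}
\item Existence and continuity hold for all data for which level lines were defined in \cite{WW17,PW17,LW21}, and beyond. This includes the case, raised in \cite{LW21}, in which the curve hits an atom. We do not compare our curve with the Brownian excursion construction given there.
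\item By Proposition \ref{prop::criterion}, the uniqueness theorem covers the data of \cite{PW17}, and that of \cite{LW21} when $a$ and $b$ are not atoms.
\end{itemize}
We do not treat boundary data which is only a distribution, such as the boundary values of the free boundary GFF. Nor do we discuss the second part of \cite{WW17}, on $\mathrm{CLE}_4$; the metric envisaged there has been constructed in \cite{KKMT26}.

\section{The arc ensemble}\label{sec::ensemble}

All our notions are conformally invariant. In a simply connected domain, boundary data is a difference of positive harmonic functions, that is, a signed measure on the prime ends. Replacing $(h,F)$ by $(-h,-F)$ and reversing all arcs turns each statement into its \emph{mirror} statement, which we use freely.

\subsection{Local sets and level systems}\label{subsec::local}

A random closed set $A$ is \textbf{local} for $h$ if there is a distribution $h_A$, harmonic off $A$, such that given $(A,h_A)$ the field $h-h_A$ is a zero-boundary GFF in $\U\setminus A$. We always adjoin $\partial\U$ to $A$, and all our local sets are then connected. We use two known results.
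\begin{enumerate}
\item[(I)] \cite[Lemmas 3.10 and 3.11]{SS13}. Let $A,B$ be connected local sets, conditionally independent given $h$. Then $A\cup B$ is local, also after conditioning on $(A,h_A,B,h_B)$, and $h_{A\cup B}-h_B$ tends to zero at every point of $B\setminus A$.
\item[(II)] \cite[Theorems 1.1.1--1.1.3]{WW17}. For piecewise constant $F$, the corresponding $\SLE_4(\underline\rho)$ can be coupled with $h$ so that (L1) holds before its continuation threshold. It is determined by $h$, and is continuous up to and including the threshold. If there is no threshold, it converges to its target.
\end{enumerate}
A level system $A$ of $h+F$ is a local set, and $h_A$ is the function
\begin{equation}\label{eqn::hA}
h_A(z)=\eta_A(z)-F(z)=\E_z[\pm\lambda-F(Z_A);\,Z_A\in\U].
\end{equation}
In particular $|h_A|\le\lambda+|F|$. Write $G_A$ for the Green's function of $\U\setminus A$. For a test function $\rho$ we have $\E[(G-G_A)(\rho,\rho)]=\E[(h_A,\rho)^2]$. Letting $\rho$ tend to a point mass, Fatou's lemma and Koebe's theorem give
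\begin{equation}\label{eqn::small}
\E\big[\log(2/\dist(z,A))\big]\le C,
\end{equation}
uniformly for $z$ in a compact subset of $\U$ and for bounded $\|F\|$.

The first lemma shows that a local set cannot create mass on the circle.

\begin{lemma}\label{lem::dirichlet}
Let $B$ be a connected local set. Suppose that $h_B$ is bounded on $K\setminus B$ for each compact $K\subset\U$, and that its boundary values on $B\cap\U$ are dominated by a positive harmonic function on $\U$. Then, almost surely,
\[h_B(z)=\E_z[h_B(Z_B);\,Z_B\in\U],\qquad z\notin B,\]
where $h_B(Z_B)$ denotes the limit along the Brownian path.
\end{lemma}

\begin{proof}
Fix $z$. Let $\sigma$ be the hitting time of $B$, let $S_t$ be the exit time from the hyperbolic disc of radius $t$ about $z$, and let $w_t=Z(S_t)$. By optional stopping and dominated convergence, $R_t=\E_z[h_B(w_t);S_t<\sigma]$ converges to the difference of the two sides. By Fatou's lemma, it suffices to show that $N^{-1}\int_0^N\E|R_t|\,dt\to0$. Let $d(w)$ be the hyperbolic distance from $w$ to $B\cap\U$. We make two observations.
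\begin{enumerate}
\item[(a)] The average of $h$ on the hyperbolic circle of radius $\eps$ about $w$ has variance $v(\eps)=-\log\tanh(\eps/2)$. On $\{d(w)>\eps\}$ its conditional mean is $h_B(w)$. So for any event $E\subset\{d(w_t)>\eps\}$ determined by $B$ and $Z$, we have $\E[|h_B(w_t)|;E]\le(v(\eps)\PP[E])^{1/2}$.
\item[(b)] Suppose that $S_t<\sigma$ and $d(w_t)\le\eps\le R$. With probability at least $c_R>0$, the path then makes a loop around the $\eps$-disc about $w_t$ before leaving the $2\eps$-disc, and so hits $B$ before $S_{t+2\eps}$. Therefore
\[\int_0^\infty\PP[S_t<\sigma,\ d(w_t)\le\eps]\,dt\le c_R^{-1}\int_0^\infty\PP[S_t<\sigma\le S_{t+2\eps}]\,dt\le2\eps/c_R.\]
\end{enumerate}
Split according to whether $d(w_t)>R$ or $d(w_t)\in(2^{-j-1}R,2^{-j}R]$. By the Cauchy--Schwarz inequality,
\[\frac1N\int_0^N\E|R_t|\,dt\le v(R)^{1/2}+\sum_{j\ge0}\Big(\frac{2^{1-j}R\,v(2^{-j-1}R)}{c_RN}\Big)^{1/2}.\]
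The series converges. Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem::union}
Let $A$ and $B$ be level systems of $h+F$ and $h+F'$, conditionally independent given $h$. Given $A$, in each component $O$ of $\U\setminus A$, the family $B\cap O$ is a level system of the restriction of $h+F'$, which is a GFF with data $\eta_A+F'-F$.
\end{lemma}

\begin{proof}
By (I), given $A$, the set $B\cap O$ is local in $O$ with harmonic function $h_{A\cup B}-h_A$. This function is locally bounded in $O$, and its boundary values on $B\cap O$ are $\pm\lambda-(F'+h_A)$. So Lemma \ref{lem::dirichlet} gives \eqref{eqn::hA} in $O$.

It remains to see that the distribution $h_{A\cup B}$ has no part carried by $B\cap O$. Let $h_\eps(z)$ be the circle average, and let $E=\{\dist(z,A\cup B)\le\eps\}$. Off $E$, the conditional mean of $h_\eps(z)$ is $h_{A\cup B}(z)$. Moreover $\E[|h_\eps(z)|;E]\le(\log(1/\eps)\PP[E])^{1/2}$, which is bounded and tends to zero by \eqref{eqn::small}. Integrating against a test function gives the claim.
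\end{proof}

By the Markov property of $Z$, it follows that the union of two level systems of $h+F$, taken from a common family of disjoint arcs, is a level system.

\begin{lemma}\label{lem::closed}
Let $F_n\to F$ weakly. Let $B_n$ be a level system of $h+F_n$, whose defining property holds conditionally on a variable $Y_n$ that determines $B_n$. Suppose that $(h,Y_n,B_n)$ converges in law to $(h,Y,B)$, where $B$ is a family of disjoint arcs determined by $Y$. Then $B$ is a level system of $h+F$, conditionally on $Y$, and $\eta_{B_n}\to\eta_B$ jointly in law.
\end{lemma}

\begin{proof}
By \eqref{eqn::small}, $B$ has zero area. The functions $\eta_{B_n}$ are locally uniformly bounded. Along a subsequence they converge jointly in law, locally uniformly off $B$, to some $\eta$ with $|\eta|\le C/(1-|z|)$. By Beurling's estimate, $\eta$ has boundary values $\mp\lambda$ on the two sides of $B\cap\U$, and $G_{B_n}\to G_B$. The identity
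\[\E\big[e^{i(h+F_n,\rho)}\,\big|\,Y_n\big]=\exp\big(i(\eta_{B_n},\rho)-\tfrac12G_{B_n}(\rho,\rho)\big)\]
passes to the limit. So $B$ is local with $h_B=\eta-F$, and Lemma \ref{lem::dirichlet} shows that $\eta=\eta_B$.
\end{proof}

In particular, the excursions of the curves in (II) form a level system also at the threshold.

\subsection{A hitting estimate}\label{subsec::hitting}

\begin{lemma}\label{lem::hitting}
For each $r>0$ there are $C,\delta_0>0$ with the following property. Let $A$ be a deterministic finite family of disjoint cross-cuts, possibly empty, and let $O$ be a component of $\U\setminus A$. Let $K\subset\ov\U$ be compact. Let $\nu$ be a positive measure on the interior of $\partial O\cap\partial\U$, at distance at least $2r$ from $K$. Let $B$ be a level system in $O$ with $h_B\le\nu^A$. Then, for $\delta\le\delta_0$,
\[\PP\big[\text{an arc of $B$ of diameter at least $r$ comes within $\delta$ of }K\cap\partial O\big]\le\frac{C\|\nu\|}{\sqrt{\log(1/\delta)}}.\]
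\end{lemma}

\begin{proof}
Let $g$ and $g_B$ be the Green's functions of $O$ and $O\setminus B$. Let $\Psi$ be the harmonic measure in $O$ of the set of boundary points within $r$ of $K$. Its inward normal derivative satisfies $\partial_n\Psi\le C$ on the support of $\nu$. Choose test functions $\rho_k\ge0$ in $O$ whose potentials satisfy $g\rho_k\le\Psi$ and $g\rho_k\to\Psi$ pointwise. For instance, sweep $\Psi$ onto an exhaustion by compact sets and mollify.

\textit{First}, we show that $Q_k=(g-g_B)(\rho_k,\rho_k)$ is unlikely to be large. We have
\[X_k:=(h_B,\rho_k)\le(\nu^A,\rho_k)=\frac1{2\pi}\int\partial_n(g\rho_k)\,d\nu\le\Lambda:=C\|\nu\|.\]
Computing the Laplace transform of the field by conditioning on $B$ gives $\E[\exp(\theta X_k-\theta^2Q_k/2)]=1$. For $\theta>0$ it follows that $\E[1-e^{-\theta^2Q_k/2}]\le1-e^{-\theta\Lambda}\le\theta\Lambda$. Taking $\theta=q^{-1/2}$, we get $\PP[Q_k\ge q]\le3\Lambda/\sqrt q$.

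\textit{Second}, we bound $Q_k$ from below on the event in the statement. We have $Q_k=\frac1{2\pi}\int|\nabla f_k|^2$, where $f_k=g\rho_k-g_B\rho_k$ equals $g\rho_k$ on $B$ and vanishes off $O$. Suppose that the arc comes within $\delta$ of $x\in K\cap\partial O$. For $\delta<t<\sqrt\delta$, the circle $\partial D(x,t)$ meets $\partial O$, and meets $B$ at a point $w_t\in O$. By Beurling's estimate, $\Psi(w_t)\ge1/2$. Since $f_k$ oscillates by at least $g\rho_k(w_t)$ on this circle, Fatou's lemma gives
\[\liminf_kQ_k\ge\frac1{2\pi}\int_\delta^{\sqrt\delta}\frac{dt}{8\pi t}=c\log(1/\delta).\]
The two steps together prove the lemma.
\end{proof}

\begin{corollary}\label{cor::barrier}
Let $B$ be a level system of $h+F$. If $F\ge\lambda$ on an open interval $J$, then almost surely no arc of $B$ has an endpoint in $J$. If $h_B\le0$ almost surely, for instance if $F\ge\lambda$ everywhere, then $B$ is empty.
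\end{corollary}

\begin{proof}
By \eqref{eqn::hA}, $h_B\le\nu:=(\lambda-F)^+$. Apply Lemma \ref{lem::hitting} with $O=\U$ and $K\subset J$, and let $\delta\to0$. For the second claim take $\nu=0$ and $K=\partial\U$.
\end{proof}

\begin{proposition}\label{prop::maximal}
Whenever arc ensembles exist, they are unique, determined by $h$, and satisfy (1) and (2) of Theorem \ref{thm::ensemble}. Moreover:
\begin{enumerate}
\item[(a)] Given a level system $B$ of $h+F$, the restriction of $\A_F$ to a component of $\U\setminus B$ is the arc ensemble of that component.
\item[(b)] If $F\ge\lambda$ on an open interval $J$, then a single cell borders all of $J$, and it is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be an arc ensemble and $B$ a level system of $h+F$, conditionally independent given $h$. By Lemma \ref{lem::union} and Corollary \ref{cor::barrier}, $B$ enters no cell. So $B\subset A$ and $h_{A\cup B}=h_A$. Now condition on $B$ instead. By Lemma \ref{lem::union} and \eqref{eqn::hA}, $\eta_A-\eta_B$ tends to zero at the points of $B\cap\U$ other than its tips. So the orientations agree, and (a) follows. In particular, two conditionally independent ensembles coincide. Hence the ensemble is unique and is a function of $h$, which proves (1).

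Let $F\le F'$ and let $O$ be a positive cell of $\A_F$. The data of $h+F'$ in $O$ is at least $\lambda$, so $O$ lies in a cell $O'$ of $\A_{F'}$. If $O'$ were negative, the mirror argument would give $O'=O$. The two conditional means of $h$ would then agree on $O$, forcing $\lambda\le-\lambda$. This and its mirror prove (2).

For (b), no arc has an endpoint in $J$. By local finiteness, a single cell borders $J$. Its data on $J$ is $F\ge\lambda$, so it is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm::ensemble}---piecewise constant case}\label{subsec::elementary}

Call $F$ \textbf{elementary} if it is piecewise constant with finitely many jumps and $|F|\ge\lambda$. All data is a weak limit of elementary data: approximate by a step function, and replace each value in $(-\lambda,\lambda)$ by a fast oscillation between $\pm\lambda$. In this section $F$ is elementary with $\|F\|\le M$. Constants may depend on $M$, but not otherwise on $F$.

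\begin{lemma}\label{lem::elementary}
The arc ensemble exists and is finite. Going counterclockwise, exactly one arc starts at each point where $F$ changes from negative to positive, and exactly one ends at each point where it changes from positive to negative. There are no other endpoints. The arc from a source is the curve in (II), stopped when it returns to the circle.
\end{lemma}

\begin{proof}
We use induction on the number of sign changes. If there is none, the empty family is the ensemble. Otherwise, run the curve in (II) from a change $x$ from negative to positive, aimed at a change of the other kind, until it returns to the circle. By Corollary \ref{cor::barrier}, applied after conditioning on an initial segment, it ends at a sign change other than $x$. Each of the two remaining components has elementary data with fewer sign changes, and we add their ensembles.

In both components $x$ is no longer a sign change, so no other arc has an endpoint there. By uniqueness we could have started from any such $x$, or backwards from any change of the other kind.
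\end{proof}

For a source $s$, let $\alpha_s$ be the arc starting at $s$. For $K\subset\U$, let $N_K$ be the number of arcs meeting $K$.

\begin{lemma}\label{lem::count}
For compact $K\subset\U$ we have $\E[N_K^2]\le C_K$. The probability that some arc comes within $\delta$ of a point of $K$ lying on another arc is at most $C_K/\sqrt{\log(1/\delta)}$.
\end{lemma}

\begin{proof}
Call a set $S$ of sources \emph{coherent} if each component of the complement of $A=\bigcup_{s\in S}\alpha_s$ is bordered by right sides only or by left sides only. Condition on $A$. In a component $O$ bordered by right sides, the data is $\lambda+(F-\lambda)^A$. So the remaining arcs $B$ satisfy $h_B\le\nu^A$, where $\nu$ is the restriction of $|F-\lambda|$ to $\partial O\cap\partial\U$. The mirror statement holds in the other components, and the masses add up to at most $M+2\pi\lambda$. By Lemma \ref{lem::hitting}, when $S$ is coherent,
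\begin{equation}\label{eqn::coherent}
\PP[\text{another arc comes within $\delta$ of }A\cap K\mid A]\le C_K/\sqrt{\log(1/\delta)}.
\end{equation}

Let $D$ be a disc centered in $K$, and $N=N_D$. For $|S|=k\ge1$, let $E_S$ be the event that $S$ is coherent and that all its arcs meet $D$. Apply \eqref{eqn::coherent} to a neighborhood of $K$. If the radius of $D$ is small enough, independently of $k$, then $\PP[N>k\mid E_S]\le1/3$. Hence
\[\PP[E_S,\ N>k]\le\tfrac12\PP[E_S,\ N=k].\]
The cells and arcs meeting $D$ are the vertices and edges of a tree, and the edges of any subtree form a coherent set. So if $N>k$, some $E_S$ occurs. If $N=k$, at most one does. Summing over $S$ gives $\PP[N>k]\le\frac12\PP[N=k]$, so $N$ has a geometric tail. Covering $K$ by such discs proves the first claim. The second follows by summing \eqref{eqn::coherent} over the singletons $S=\{s\}$ such that $\alpha_s$ meets $K$.
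\end{proof}

For a family $A$ away from the support of $\psi$, set
\[\LK_A(\psi,\phi)=\int\psi\,\partial_n(\phi-\phi^A)=\iint\LK_A(x,y)\psi(x)\phi(y)\,|dx|\,|dy|.\]
Here $\LK_A(x,y)$ is the mass of the Brownian excursions from $x$ to $y$ that hit $A$. It is symmetric, and $0\le\LK_A(x,y)\le1/(\pi|x-y|^2)$.

\begin{lemma}\label{lem::tilt}
Let $\psi$ be a bounded function on the circle. Let $B$ be a level system of $h+F$ which stays at distance $\eps$ or more from the support of $\psi$. There are a probability $\tilde\PP$ and a $\tilde\PP$-GFF $\tilde h$, differing from $h$ by a deterministic function, with the following property. Every level system $A\subset B$ is a level system of $\tilde h+F+\psi$ under $\tilde\PP$, and
\[\log\frac{d\tilde\PP}{d\PP}\Big|_{\sigma(A)}=\frac1{2\pi}\int\psi\,\partial_nh_A-\frac1{4\pi}\LK_A(\psi,\psi).\]
Moreover, $\LK_A(\psi,\psi)\ge0$.
\end{lemma}

\begin{proof}
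Let $\chi$ be smooth, vanishing near the support of $\psi$ and equal to $1$ outside its $\eps/2$-neighborhood. Let $u$ be $\chi$ times the Poisson integral of $\psi$, so that $u\in H^1_0(\U)$. Write $(u,v)_\nabla=\frac1{2\pi}\int\nabla u\cdot\nabla v$. Weight $\PP$ by $\exp((h,u)_\nabla-\frac12\|u\|_\nabla^2)$ and set $\tilde h=h-u$.

The part of $u$ harmonic off $A$ is $u_A=\psi-\psi^A$. Given $A$, the weight shifts the GFF $h-h_A$ by $u-u_A$. So $\tilde h_A=h_A-u_A$, which is \eqref{eqn::hA} for $F+\psi$. The density on $\sigma(A)$ is $\exp((h_A,u)_\nabla-\frac12\|u_A\|^2_\nabla)$. Finally, Green's formula gives $(h_A,u)_\nabla=\frac1{2\pi}\int\psi\,\partial_nh_A$ and $\|u_A\|_\nabla^2=\frac1{2\pi}\LK_A(\psi,\psi)$.
\end{proof}

The next lemma says that an arc comes close to the circle only near its endpoints.

\begin{lemma}\label{lem::boundary}
For $x\in\partial\U$ and $r\in(0,1)$, the probability that some arc with both endpoints outside $D(x,r)$ meets $D(x,\delta)$ is at most $C_r/\sqrt{\log(1/\delta)}$.
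\end{lemma}

\begin{proof}
By the mirror symmetry, we may consider only arcs which have $x$ on their right. Let $\vartheta$ be a smooth function on the circle, supported in $D(x,r/2)$ and equal to $\pi/2$ on $D(x,r/4)$. Set
\[g=1-\cos\vartheta,\qquad f=F-\lambda,\qquad\psi=-gf.\]
Then $F+\psi=\lambda$ on $D(x,r/4)$. Let $B$ consist of the arcs from the sources outside $D(x,r)$, each stopped on coming within $\eps$ of $\partial\U\cap\ov{D}(x,r/2)$. Let $\tilde\PP$ be given by Lemma \ref{lem::tilt}. Let $E_s$ be the event that $\alpha_s$ is not stopped, has both endpoints outside $D(x,r)$, has $x$ on its right, and meets $D(x,\delta)$. It suffices to bound $\sum_s\PP[E_s]$ uniformly in $\eps$.

\textit{First}, we show that $\PP[E_s]\le C_r\tilde\PP[E_s]$. On $E_s$, to the right of $A=\alpha_s$ we have $h_A=f^A-f$. So $4\pi$ times the logarithm of the density equals
\begin{align*}
2\LK_A(gf,f)-\LK_A(gf,gf)
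&=\iint\LK_A(y,y')\big(1-\cos\vartheta(y)\cos\vartheta(y')\big)f(y)f(y')\\
&=\LK_A(f\sin\vartheta,f\sin\vartheta)+\iint\LK_A(y,y')\big(1-\cos(\vartheta(y)-\vartheta(y'))\big)f(y)f(y').
\end{align*}
The first term is non-negative. The second is at least $-\|\vartheta'\|_\infty^2\|f\|^2$, by the bound on the kernel.

\textit{Second}, we work under $\tilde\PP$ and condition on $\alpha_s$, on the event $E_s$. To the right of $\alpha_s$ the data differs from $\lambda$ only on $\partial\U\setminus D(x,r/4)$. To its left, the data differs from $-\lambda$ only on $\partial\U\setminus D(x,r)$. Apply Lemma \ref{lem::hitting} on both sides with $K=\ov D(x,r/8)$. For small $\delta$, with conditional probability at least $1/2$, no other arc of $B$ meets $D(x,\delta)$. These events are disjoint for different $s$. Hence
\[\sum_s\tilde\PP[E_s]\le2\,\tilde\PP[B\text{ meets }D(x,\delta)]\le C_r/\sqrt{\log(1/\delta)},\]
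where the last step is Lemma \ref{lem::hitting} in $\U$, with $\nu=(\lambda-F-\psi)^+$.
\end{proof}

\begin{lemma}\label{lem::middle}
Let $K_0\subset\U$ be a closed disc centered at $0$, and let $\eps>0$. There is a compact set $\mathcal C$ of simple curves (or points) in $\U$, not depending on $F$, with the following property. With probability at least $1-\eps$, for every arc meeting $K_0$, the part between its first and last visits to $K_0$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $K=\ov D(0,\varrho)\subset\U$ contain $K_0$ in its interior. Fix a source $s$ and a sink $s'$. Run the arc from $s$ forwards, and the arc into $s'$ backwards, each until it hits $K$. Let $E_{s,s'}$ be the event that both reach $K$ and that these two slits are disjoint. On this event let $O$ be the complement of the slits. An arc from $s$ to $s'$ which meets $K_0$ consists of the two slits and an arc of the ensemble of $O$ joining their tips. Also $\sum_{s,s'}\PP[E_{s,s'}]\le\E[N_K^2]\le C$.

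\textit{First}, we compare the joining arc with $\SLE_4$. Condition on the slits. Let $\eta^0$ be the harmonic function in $O$ equal to $\lambda$ on the boundary interval to the right of the two tips, and to $-\lambda$ on the other. The data in $O$ is $\eta^0+f$, where $f$ is supported on $\partial\U$ and $\|f\|\le M+2\pi\lambda$. Apply Lemma \ref{lem::tilt} in $O$ with $\psi=-f$ to the arc $A$ from the first tip, stopped when it comes close to $\partial\U$. Under $\tilde\PP$, it is part of the ensemble with data $\eta^0$, which is a single $\SLE_4$. If $A$ reaches the second tip, then $h_A=\pm\lambda-\eta^0-(f-f^A)$ on its two sides. The logarithm of the density is then
\[\frac1{2\pi}\int f\,\partial_n\eta^0+\frac1{4\pi}\LK_A(f,f)\ \ge\ \frac1{2\pi}\int f\,\partial_n\eta^0.\]
The straight segment between the tips lies in $K$. So a Brownian motion started near $\partial\U$ must hit $K$ in order to exit $O$ through the opposite interval. This gives $|\partial_n\eta^0|\le2\lambda/\log(1/\varrho)$ on $\partial\U$. Letting the stopping distance tend to zero, we conclude that the law of the arc, on the event that it joins the tips, is at most $C$ times the law of $\SLE_4$ in $O$.

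\textit{Second}, we use the regularity of $\SLE_4$. Let $\varphi:\U\to O$ be conformal with $\varphi(0)=0$. Since $D(0,\varrho)\subset O$, the map $\varphi$ lies in a fixed compact family of univalent maps, and $\varphi^{-1}(K_0)$ lies in a fixed compact disc $K'\subset\U$. An $\SLE_4$ in $\U$ between nearby points is unlikely to meet $K'$. Between points at a definite distance, it is the image of one simple curve, which meets the circle only at its ends, under a compact family of M\"obius maps. So for any $\eps'>0$, with probability at least $1-\eps'$ its sub-paths with both ends in $K'$ lie in a fixed compact set of simple curves in $\U$. The images of that set under the maps $\varphi$ form the set $\mathcal C$. Summing over $s,s'$, the probability of failure is at most $C\eps'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm::ensemble}---general case}\label{subsec::general}

\begin{proof}[Proof of existence and of (1)--(3)]
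Let $F_n\to F$ with $F_n$ elementary. Fix $\eps>0$. A sub-arc of diameter at least $\eps$ inside $\{|z|>1-\delta\}$ passes within $\delta$ of each point of an interval of length $\eps/2$. Some point of a fixed $\eps/20$-net of the circle lies in this interval and at distance at least $\eps/40$ from both endpoints of the arc. By Lemma \ref{lem::boundary}, the probability that such a sub-arc exists tends to zero with $\delta$, uniformly in $n$.

Let $K_0=\ov D(0,1-\delta)$. With high probability, the arcs missing $K_0$ have diameter less than $\eps$, and so do the parts of the other arcs before their first and after their last visit to $K_0$. By Lemmas \ref{lem::count} and \ref{lem::middle}, the families $\A_{F_n}$ are tight. Every limit is a locally finite family of disjoint simple arcs in $\U$ with both endpoints on the circle. By Lemma \ref{lem::closed} it is a level system of $h+F$, and the inequality $|\eta|\ge\lambda$ passes to the limit. So it is an arc ensemble.

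Proposition \ref{prop::maximal} gives uniqueness, measurability, (1) and (2). Thus $(h,\A_{F_n})\to(h,\A_F)$ in law. Since $\A_F$ is a function of $h$, the convergence holds in probability. A diagonal argument extends this to arbitrary $F_n$, which is (3).
\end{proof}

For (4) we need two more known results.
\begin{enumerate}
\item[(III)] \cite[Theorem 1.8]{MW17}. An $\SLE_4(\rho)$ in the half-plane with force point $0^+$ and $\rho\in(-2,0)$ hits $D(1,\eps)$ with probability $\eps^{(\rho+2)^2/4+o(1)}$. By scaling, it almost surely avoids any given compact subset of $(0,\infty)$ of Hausdorff dimension zero.
\item[(IV)] \cite[Chapter 9]{Pom92}. The set of points of the circle at which a conformal map has a given boundary value has zero logarithmic capacity, hence Hausdorff dimension zero.
\end{enumerate}

\begin{lemma}\label{lem::corner}
Suppose that $F\le\lambda-c$ on an open interval $J$, with $c>0$. Let $E\subset J$ be compact and of Hausdorff dimension zero. Let $A$ be a level system of $h+F$. Almost surely, no component of $\U\setminus A$ on which $\eta_A\ge\lambda$ touches $E$.
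\end{lemma}

\begin{proof}
Choose a closed interval $I\subset J$ with $E$ in its interior, and a closed neighborhood $V$ of $I$ in $\ov\U$ on which the harmonic function $F$ is at most $\lambda-c/2$. For small $c'\le c/2$, let $F'=\lambda-c'$ on $I$ and $F'=\lambda$ elsewhere. Let $\beta$ be the curve in (II) for $h+F'$ joining the endpoints of $I$, with $I$ on its left. It is an $\SLE_4(c'/\lambda-2)$ which meets the circle only in $I$. We make three observations.
\begin{enumerate}
\item[(a)] By (III), $\beta$ avoids $E$. So each point of $E$ lies under an excursion of $\beta$.
\item[(b)] The excursions of $\beta$ are arcs of $\A_{F'}$, and $\A_{F'}\to\A_\lambda=\emptyset$ as $c'\to0$. So with probability tending to one they all have diameter less than a given $\eps$, and then $\beta\subset V$ if $\eps$ is small.
\item[(c)] Let $B$ be $\beta$ stopped on leaving $V$, and let $O$ be a component with $\eta_A\ge\lambda$. The data $\eta_A+F'-F$ is at least $\lambda$ on $O\cap V$. By Lemma \ref{lem::union} and \eqref{eqn::hA}, the harmonic function of $B\cap O$ in $O$ is non-positive. So $B\cap O=\emptyset$ by Corollary \ref{cor::barrier}.
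\end{enumerate}
Thus, with probability tending to one, any such $O$ touching $E$ lies under an excursion of diameter less than $\eps$. Since $\eps$ is arbitrary, there is no such $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::ensemble}(4)]
Two endpoints at the same point $x$ bound a sector at $x$. Let $\alpha$ be one of the two arcs and $O$ the cell adjacent to it inside the sector. We claim that $F(\{x\})$ is non-zero and has the sign of $O$. This proves (4), because among three endpoints at $x$ the middle one would have cells of both signs in such sectors.

Suppose that $O$ is positive and $F(\{x\})\le0$. Let $p$ be the prime end of $O$ at this endpoint of $\alpha$. All prime ends in an interval $J$ around $p$ lie over $\U\cup\{x\}$. The data in $O$ is $\lambda+(F-\lambda)^{\A_F}$. The part of $F-\lambda$ away from $x$ contributes no mass to $J$, and the atom contributes non-positive mass. So the data is at most $\lambda$ on $J$. Let $E$ be the set of prime ends over $x$ in a closed interval of $J$ around $p$. By (IV), it has dimension zero.

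By (3), $\A_{F-\eps}\to\A_F$ almost surely along a sequence $\eps\to0$. Let $\alpha_\eps$ be the arc converging to $\alpha$, and $O_\eps$ its positive cell. For small $\eps$, the cell $O_\eps$ meets $O$, so $O_\eps\subset O$ by (2). Given $\A_F$, the family $\A_{F-\eps}\cap O$ is a level system in $O$, whose data is at most $\lambda-\eps$ on $J$. The cell $O_\eps$ is a component of its complement with conditional mean at least $\lambda$. By Lemma \ref{lem::corner}, $O_\eps$ does not touch $E$.

On the other hand, take a short piece of $\alpha$ ending at $x$. The points of $O_\eps$ alongside the corresponding piece of $\alpha_\eps$ form a connected subset of $O$ of small diameter. By Beurling's estimate, this subset is close to $p$ in the prime end topology. It accumulates on $\partial\U$, and hence on $E$. This is a contradiction. The argument applies simultaneously to the countably many pairs $(O,p)$.
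\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::criterion}]
By reflection and the mirror symmetry, it suffices to treat $x=a$, with $F\le\lambda-c$ on an interval $J\subset\partial_L$ ending at $a$ and $c\le2\lambda$. Let $F'=F-(2\lambda-c)$. Then $F'\le-\lambda$ on $J$, so a negative cell $O$ of $\A_{F'}$ borders $J$.

Suppose that an arc $\beta$ of $\A_F$ ends at $a$. Near $a$, its negative cell lies on the side of $\partial_R$. Run a path $\ell$ to $a$ inside this cell, alongside $\beta$. The sector between $J$ and $\ell$ contains a terminal piece of $\beta$. By Theorem \ref{thm::ensemble}(2), $\ell$ lies in a negative cell of $\A_{F'}$. So the arcs of $\A_{F'}$ avoid $\ell$, and they have no endpoint in $J$. By Theorem \ref{thm::ensemble}(4), at most one endpoint lies at $a$. It cannot lie in the sector, since that arc would have negative cells on both sides. Hence the sector lies in $O$ near $a$.

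Given $\A_{F'}$, the data of $h+F$ in $O$ is at most $\lambda-c$ everywhere. By Lemma \ref{lem::union} and Theorem \ref{thm::ensemble}(1), the terminal piece of $\beta$ belongs to the ensemble of this field in $O$. Its positive cell touches a prime end over $a$. This contradicts Lemma \ref{lem::corner} and (IV).
\end{proof}

\section{Level lines from the arc ensemble}\label{sec::lines}

\subsection{Proof of Theorem \ref{thm::existence}}

Suppose first that $F$ is elementary and does not change sign at $a$ or $b$. Start at $a$, and move towards $b$ along $\partial_R$ if $F<0$ at $a$, or along $\partial_L$ if $F>0$. The first sign change that we meet is a source. Follow its arc to a sink, continue along the circle towards $b$, and repeat.

To see that this gives a simple curve from $a$ to $b$, add a positive collar outside $\partial_R$ and a negative collar outside $\partial_L$. The curve is then the boundary between the two signs which issues from $a$. It runs along $\partial_R$ only where $F\le-\lambda$, and along $\partial_L$ only where $F\ge\lambda$. By Proposition \ref{prop::maximal}(a) and Lemma \ref{lem::elementary}, each of its arcs is the curve in (II) for the domain remaining at that time. So it is a level line.

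\begin{proposition}\label{prop::limit}
Let $\gamma_n$ be these curves for elementary data $F_n\to F$ and endpoints $a_n\to a$, $b_n\to b$, where $a\neq b$. Then $(h,\gamma_n)$ is tight, and every limit is a level line of $h+F$ from $a$ to $b$.
\end{proposition}

\begin{proof}
\textit{First}, we prove tightness. Fix $\eps>0$. By Theorem \ref{thm::ensemble}(3), the arcs of diameter at least $\eps$ can be cut into a tight number of pieces of diameter at most $\eps$. At all other times, $\gamma_n$ is within $\eps$ of its last visit to the circle. These visits advance monotonically along each side, and a small arc can change sides only near $a$ or $b$. So $\gamma_n$ can be cut into a tight number of pieces of diameter $O(\eps)$. This is the compactness criterion of \cite{AB99}.

\textit{Second}, we check that a limit $\gamma$ is an interface. Pass to a coupling in which $\gamma_n\to\gamma$ and $\A_{F_n}\to\A_F$ almost surely. Each excursion of $\gamma_n$ whose diameter does not tend to zero converges to an arc of $\A_F$, which stays in $\U$ between its endpoints. Distinct excursions have disjoint limits. Hence $\gamma$ has no multiple point in $\U$, and $\gamma_n^{-1}(\partial\U)\to\gamma^{-1}(\partial\U)$.

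\textit{Third}, we prove (L1). Parameterize each curve by the increment of the functional $-\int_{D(0,2)}\dist(w,\gamma[0,t])\,d^2w$, and keep it constant after its end. This parameterization is adapted. The functional is strictly increasing along $\gamma$, which visits new points in every time interval. So $\gamma_n\to\gamma$ uniformly in this parameterization. Lemma \ref{lem::closed} with $Y_n=\gamma_n|_{[0,t]}$ gives (L1) at each fixed time, and hence at stopping times with countably many values. Approximating a general stopping time from above, and applying Lemma \ref{lem::closed} again, gives (L1).

\textit{Finally}, we prove (L2). To the left of $\gamma_n$ we have $\eta_{\gamma_n}+\lambda\le\nu_n$, where $\nu_n$ is the restriction of $(F_n+\lambda)^+$ to the left boundary interval. So in a left component $O$ of $\gamma$,
\[(F+\lambda)^\gamma=\eta_\gamma+\lambda\le\nu\]
for a positive measure $\nu$ supported on $\ov{\partial_L}$. Let $\mu=(F+\lambda)^+|_{\partial_R}$. The function $\mu^\gamma1_O$ is subharmonic in $\U$. It is bounded both by $\mu$ and by $\nu+(F+\lambda)^-$, and these two measures are mutually singular. Its least harmonic majorant is therefore zero. The mirror argument treats the right side.
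\end{proof}

This proves existence. Now let $\gamma$ be any level line. By (L1), its excursions form a level system, so they are arcs of $\A_F$. Suppose that $\gamma$ visits $x\in\partial_R$ twice. Since the visits are in order, it meets no other point of $\partial_R$ in between. So it leaves $x$ by an excursion and returns by an excursion. By Theorem \ref{thm::ensemble}(4), $x$ is an atom. The same holds on $\partial_L$. \qed

\subsection{Proof of Theorem \ref{thm::threshold}}

Before time $T$, the curve is non-crossing and never enters a region that it has separated from $b$. It spends no interval of time on the circle or on its own past. By \cite[Proposition 2.1.2]{WW17}, such a curve has a continuous driving function.

Let $\mathcal N_t$ be the set of points of $\gamma[0,t]$ which lie in $\{F\ne-\lambda\}\cap\partial_R$ or in $\{F\ne\lambda\}\cap\partial_L$. Then $\eta_{\gamma[0,t]}=\hat\eta_t$ exactly when $\mathcal N_t$ has zero harmonic measure in $\U\setminus\gamma[0,t]$. This holds for $t<T$. It also holds for $t=T$, because harmonic measure decreases with the domain. So (L1) shows that $\gamma|_{[0,T]}$ is a classical level line.

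We claim that, for every $t$, we have $F\le-\lambda$ on $\gamma[0,t]\cap\partial_R$, almost everywhere for harmonic measure in $\U\setminus\gamma[0,t]$. Consider a Brownian path which exits this domain at such a point. Apart from countably many points, the exit point precedes the last visit of $\gamma[0,t]$ to $\partial_R$ and is reached from the left of the curve. It is then at positive distance from $\gamma[t,1]$. So a final piece of the Brownian path lies in a left component of $\U\setminus\gamma$, and the claim follows from (L2). The mirror claim holds on $\partial_L$.

Suppose that $\gamma(T)\ne b$. For $t>T$ arbitrarily close to $T$, the set $\gamma[T,t]$ contains an interval of the circle, or a subset of $\mathcal N_t$ of positive harmonic measure. Say that this happens on $\partial_R$. In the first case, $F\le-\lambda$ almost everywhere on the interval. In the second, $F<-\lambda$ on a set of positive length. Both (1) and (2) follow. \qed

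\subsection{Proof of Theorem \ref{thm::uniqueness}}

Let $\gamma$ be a level line. To identify it, we use only (L2) and the case $\tau=1$ of (L1).

The curve does not return to $a$. Indeed, no excursion ends at $a$, so a return would be preceded by visits to $\partial_L$ or to $\partial_R$ converging to $a$. These would be out of order. Similarly, $\gamma$ visits $b$ only once.

The right components $O$ of $\gamma$ therefore correspond to the maximal time intervals $(s,t)$ during which $\gamma\notin\ov{\partial_R}$, as they do for the approximating simple curves. The prime ends of $O$ form an open interval $L$ over $\gamma(s,t)$, and a closed interval $I$ over the part of $\ov{\partial_R}$ between $\gamma(s)$ and $\gamma(t)$. The left components have the mirror description.

\begin{lemma}\label{lem::structure}
Almost surely, the following statements and their mirrors hold.
\begin{enumerate}
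\item[(a)] In each right component, a single positive cell of $\A_F$ borders all of $L$, and it touches $\ov{\partial_R}$.
\item[(b)] Every positive cell touching $\ov{\partial_R}$ lies to the right of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a right component, (L2) gives $\lambda-\eta_\gamma\le\nu^\gamma$, where $\nu$ is the restriction of $(\lambda-F)^+$ to $\ov{\partial_R}$. The function $\nu^\gamma$ tends to zero along $L$. So the data is at least $\lambda$ on $L$, and (a) follows from Proposition \ref{prop::maximal}.

For (b), suppose that such a cell $\Omega$ lies in a left component, with intervals $L$ and $I$. Let $\Omega'$ be the negative cell bordering $L$. The cell $\Omega$ cannot touch $L$, and $I$ lies over $\ov{\partial_L}$. So $\Omega$ touches a common endpoint of $L$ and $I$, lying over $a$ or $b$. The arc of $\partial\Omega'$ which separates $\Omega$ from $\Omega'$ has an endpoint there. At that endpoint, its negative side faces $\partial_R$. Hence it ends at $a$ or starts at $b$, contrary to the hypothesis.
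\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::uniqueness}]
\textit{First}, we prove (3), for arbitrary level lines $\gamma$ and $\gamma'$. Suppose that a right component $O$ of $\gamma$ meets a left component $O'$ of $\gamma'$. Let $\Omega\subset O$ be the cell in Lemma \ref{lem::structure}(a). By Theorem \ref{thm::ensemble}(2), it lies in a positive cell of $\A_{F'}$ touching $\ov{\partial_R'}$. By Lemma \ref{lem::structure}(b) it lies to the right of $\gamma'$, so it is disjoint from $O'$. Since $\Omega$ borders all of $\partial O\cap\U$, we get $O'\subset O$. By the mirror argument, $O'$ contains a cell lying to the left of $\gamma$. This is a contradiction.

\textit{Second}, we prove (1). The description of the excursions follows from Lemma \ref{lem::structure}. By (3), any two level lines have the same cells on their right, and hence the same right components. These determine the curve: it follows $\ov{\partial_R}$ and replaces each interval $I$ by the corresponding $L$. The order is unambiguous, since by Theorem \ref{thm::ensemble}(4) no two intervals $I$ reduce to the same point. So two conditionally independent level lines coincide, and $\gamma$ is a function of $h$.

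\textit{Third}, we prove (2) and (4). The ensemble of $-h-F$ is $\A_F$ with its arcs reversed, so the hypothesis holds for the reversed problem. The time-reversal of $\gamma$ satisfies the two conditions that we used, and (2) follows. Statement (4) follows from Proposition \ref{prop::limit}, uniqueness and a diagonal argument.

\textit{Finally}, we prove (5). Let $\gamma'$ be a simple classical level line, and let $\tau$ be a stopping time. By Lemma \ref{lem::dirichlet}, the excursions of $\gamma'[0,\tau]$ form a level system, and $\hat\eta_\tau=\eta_{\gamma'[0,\tau]}$. Suppose that $\gamma'(\tau)\in\U$. The data equals $\lambda$ along the right side of $\gamma'$, from its last visit to $\ov{\partial_R}$ up to the tip. By Proposition \ref{prop::maximal}, the positive cell of the current excursion touches $\ov{\partial_R}$. Likewise its negative cell touches $\ov{\partial_L}$. By (1), this excursion is part of $\gamma$.

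Countably many stopping times catch all excursions, and $\gamma'$ is the closure of its excursions. So $\gamma'\subset\gamma$. Both curves are simple and start at $a$, so $\gamma'$ is an initial segment of $\gamma$. By the definition of $T$, it ends no later than $T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop::example}}

Let $a=-i$ and $b=i$. We will choose numbers $e_k\in(0,\lambda)$ decreasing to zero. Define $F_k$ to be odd under reflection in the imaginary axis, with the following values on $\partial_L$:
\[
F_k(x)=\begin{cases}
0&\text{if }|x-a|\ge1,\\
\lambda-e_j&\text{if }2^{-j}\le|x-a|<2^{1-j},\quad1\le j\le k,\\
\lambda&\text{if }|x-a|<2^{-k}.
\end{cases}
\]
Let $F=\lim F_k$. This function is regulated, and $|F|<\lambda$.

Let $J_k=\partial_L\cap D(a,2^{-k})$, and pick $a_k\in J_{k+1}$. No point of $J_k$ is a sink of $F_k$, by Corollary \ref{cor::barrier}, and $b$ is not a source, by Proposition \ref{prop::criterion}. Let $\gamma_k$ be the level line of $h+F_k$ from $a_k$ to $b$. A single positive cell borders $J_k$. By Theorem \ref{thm::uniqueness}(1) and Lemma \ref{lem::structure}, $\gamma_k$ begins by running along $J_k$ away from $a$. Moving $a_k$ within $J_{k+1}$ changes only this initial stretch.

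For a curve $\gamma$, let $\tau_r$ be the first time at which it is at distance $r$ from $a$, and set
\[\Phi(\gamma)=\int_{1/2}^1\Re\,\gamma(\tau_r)\,dr.\]
On curves from $D(a,1/2)$ to $b$, this functional is bounded, continuous and odd under the reflection. We have $\Phi(\gamma_0)=-c_0$ for a constant $c_0>0$. By Theorem \ref{thm::uniqueness}(4), $\E[\Phi(\gamma_{k+1})]\to\E[\Phi(\gamma_k)]$ as $e_{k+1}\to0$. So we can choose the $e_k$ successively in such a way that $\E[\Phi(\gamma_k)]<-c_0/2$ for all $k$.

Each $\gamma_k$ is a limit of level lines with elementary data. By Proposition \ref{prop::limit} and a diagonal argument, a subsequence of $(h,\gamma_k)$ converges in law to a level line $\gamma$ of $h+F$ from $a$ to $b$, with $\E[\Phi(\gamma)]<0$. Reflecting, and changing the sign of $h$, gives a level line $\gamma'$ of $h+F$ with $\E[\Phi(\gamma')]>0$. By Theorem \ref{thm::threshold}(2), both are classical until they reach $b$. Their laws differ, and choosing between the two couplings by an independent coin gives a classical level line that is not determined by $h$. \qed

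\end{document}
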